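\documentclass[12pt]{article}
\usepackage{amsthm}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}

\begin{document}

\title{Non-PORC behaviour of descendant $p$-groups:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

In \cite{dSVL} du Sautoy and Vaughan-Lee studied, for primes $p>3$, the group
\[
G_p=\left\langle
\begin{array}{c}
x_1,\dots,x_6,y_1,y_2,y_3:\ [x_1,x_5]=[x_2,x_4]=[x_3,x_6]=y_1,\\
{[x_1,x_6]}=[x_3,x_4]=y_2,\quad [x_1,x_4]=[x_2,x_5]=y_3
\end{array}
\right\rangle,
\]
in which the generators have order $p$ and the remaining pairs of generators
commute. It has order $p^9$, class $2$ and exponent $p$. An \emph{immediate
descendant} of $G_p$ is a group of class $3$ whose quotient by the third term
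of its lower central series is isomorphic to $G_p$.

Write $D_p$ for the number of isomorphism classes of immediate descendants of
order $p^{10}$ and exponent $p$, and $V_p$ for the number of solutions
$(x,y)\in\F_p^2$ of
\begin{equation}\label{system}
x^4+6x^2-3=0,\qquad y^2=x^3-x.
\end{equation}
We give short proofs of the two main theorems of \cite{dSVL}, the second in a
slightly sharper form.

\begin{theorem}\label{count}
For $p>3$,
\[
D_p=\begin{cases}
(p+1)^2/4+3 & \text{if } p\equiv5 \bmod 12,\\
(p+1)^2/2+2 & \text{if } p\equiv7 \bmod 12,\\
(p+1)^2/6+(p+1)/3+2 & \text{if } p\equiv11 \bmod 12,\\
(p+1)^2/4+3 & \text{if } p\equiv1 \bmod 12,\ V_p=0,\\
(p-1)^2/36+(p-1)/3+4 & \text{if } p\equiv1 \bmod 12,\ V_p>0.
\end{cases}
\]
\end{theorem}

\begin{theorem}\label{primes}
Let $N$ be a positive multiple of $12$, and let $d\equiv1\bmod 12$ be coprime
to $N$. Among the primes $p\equiv d\bmod N$, those with $V_p>0$ have relative
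Dirichlet density $1/4$. In particular, both $V_p>0$ and $V_p=0$ occur
infinitely often in every such class.
\end{theorem}

The same method deals with the number $D_p^*$ of all immediate descendants of
order $p^{10}$, whatever their exponent.

\begin{theorem}\label{all}
$D_p^*\sim p^4D_p$ as $p\to\infty$.
\end{theorem}

A function of $p$ is PORC if, for some modulus $N$, it agrees with a polynomial
on each residue class modulo $N$. We recover both corollaries of \cite{dSVL}.

\begin{corollary}
Neither $D_p$ nor $D_p^*$ is PORC.
\end{corollary}

\begin{proof}
Fix $N$, which we may take to be a multiple of $12$, and let $p$ run through
the primes congruent to $1$ modulo $N$. By the three theorems, each of
$D_p/p^2$ and $D_p^*/p^6$ has both $1/4$ and $1/36$ as limit points. This is
impossible for a rational function of $p$.
\end{proof}

\section{Background}

Higman's PORC conjecture \cite{Higman} predicts that the number of groups of
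order $p^n$ is PORC for each $n$. The presentation above goes back to du Sautoy
\cite{dS}, who built the elliptic curve $y^2=x^3-x$ into a nilpotent group in
order to answer a question of Grunewald, Segal and Smith \cite{GSS} on zeta
functions. The results of \cite{dSVL} show that one natural part of Higman's
count for $n=10$ is not PORC. Lee \cite{Lee} later found a similar example with
$n=9$, and du Sautoy and Lee \cite{dSL} have announced one with two generators.

The proof of Theorem \ref{count} in \cite{dSVL} passes to the Lie algebra $L_p$
of $G_p$. It finds the automorphisms of $L_p$ by classifying abelian
subalgebras and solving polynomial equations, constructs a covering algebra of
dimension $23$, reduces the descendants to a family with three parameters, and
counts orbits using the eigenvalues of explicit matrices. The arithmetic part
uses a reciprocity law and a version of Dirichlet's theorem in $\Q(\sqrt3)$.

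The closest later work is that of Stanojkovski and Voll \cite{SV}. They
recognised the commutator matrix of $G_p$ as a Hessian matrix, related the
solutions of \eqref{system} to flexes, and described $\mathrm{Aut}(G_p)$ in
these terms. Maglione and Stanojkovski \cite{MS} treat more general groups
attached to elliptic curves. Corollary 1.9 of \cite{SV} (in the arXiv version)
condenses Theorem \ref{count} into one formula, but takes the enumeration of
the descendants from \cite{dSVL}.

We keep the Lie algebra, the three-parameter family and the use of orbit
counting from \cite{dSVL}, and we owe the link with Hessians and flexes to
\cite{SV}. The simplification comes from looking at the descendant instead of
its parent. The triple bracket of a descendant \emph{is} the cubic form
\[
F=3X^2Y+Y^3+3XZ^2,
\]
so isomorphisms between descendants preserve $F$ up to a scalar. One small
piece of linear algebra, Lemma \ref{scalar}, then both finds the descendants
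and decides when two are isomorphic. We need neither the automorphism group of
$L_p$ nor its covering algebra, and the only symmetries of $F$ that we write
down are diagonal. For Theorem \ref{primes} we use the familiar principle that
splitting in a non-abelian field is not a congruence condition; compare
\cite[Proposition 2.1]{dSL}.

No result of \cite{dSVL}, \cite{SV} or \cite{MS} is assumed. We quote the group
law on a plane cubic, Chebotarev's theorem and the Lazard correspondence, each
stated where it is used. Theorem \ref{primes} is proved in Section 3 and
Theorem \ref{count} in Sections 4--7. Section 8 is needed only for
Theorem \ref{all}.

\section{Arithmetic Geometry}

Let $k$ be a field of characteristic other than $2$ and $3$. We use the
following facts about a smooth plane cubic over $k$ (see \cite[Section 2]{AD}
and \cite[Chapter III]{Silverman}). Its flexes are the points of the curve at
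which the Hessian determinant vanishes, and there are nine of them over
$\bar k$. If a $k$-rational flex is taken as zero, the curve becomes an abelian
group in which the three points on any line have sum zero. The $k$-rational
points form a subgroup, and the flexes are the points $P$ with $3P=0$.

Let $C$ be the curve $F=0$.

\begin{lemma}\label{flexes}
Every solution of \eqref{system} has $xy\ne0$. The curve $C$ is smooth, and its
$k$-rational flexes are $O=(0:0:1)$ and the points $(1:x:y/x)$, where
$(x,y)\in k^2$ satisfies \eqref{system}. The number of solutions in $k^2$ is
$0$, $2$ or $8$, and it is $0$ or $8$ if $-1$ is a square in $k$.
\end{lemma}

\begin{proof}
The first claim holds because $0$ and $\pm1$ are not roots of $x^4+6x^2-3$. A
singular point would satisfy $2XY+Z^2=X^2+Y^2=XZ=0$, which forces $X=Y=Z=0$.
The Hessian determinant of $F$ is $6^3H$, where
\[
H=\det\begin{bmatrix}Y&X&Z\\ X&Y&0\\ Z&0&X\end{bmatrix}=XY^2-X^3-YZ^2.
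\]
The only point of $C$ with $X=0$ is $O$, and $H$ vanishes there. A zero of $H$
with $X\neq0$ has $Y\ne0$, so it can be written as $(1:x:y/x)$. At
$(1,x,y/x)$ we have
\[
xH=x^3-x-y^2,\qquad xF+3H=x^4+6x^2-3,
\]
which gives the flexes. The rational ones form a subgroup of a group of order
$9$, so there are $0$, $2$ or $8$ solutions. If $i\in k$ and $i^2=-1$, then one
solution gives four, namely $(x,\pm y)$ and $(-x,\pm iy)$.
\end{proof}

\begin{lemma}\label{values}
According as $p\equiv1,5,7,11\bmod 12$, we have $V_p\in\{0,8\}$, $V_p=0$,
$V_p=0$, $V_p=2$.
\end{lemma}

\begin{proof}
The first case is contained in Lemma \ref{flexes}. In the next two $3$ is not a
square, so $(x^2+3)^2=12$ is insoluble. In the last, $3$ is a square and $-1$
is not. The elements $-3\pm2\sqrt3$ have product $-3$, so just one of them is a
square, and the quartic has exactly two roots $\pm x$. Just one of
$\pm(x^3-x)$ is a square, so $V_p=2$.
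\end{proof}

Chebotarev's theorem \cite[VII.13.4]{Neukirch} says that, for a finite Galois
extension $K/\Q$, the primes whose Frobenius elements form a given conjugacy
class $\Sigma$ have Dirichlet density $|\Sigma|/[K:\Q]$.

\begin{proof}[Proof of Theorem \ref{primes}]
Let $K_0=\Q(\zeta)$, with $\zeta$ a primitive $N$th root of unity. This field
contains $i$ and $\sqrt3$. Take the complex solution
\[
\alpha=\sqrt{2\sqrt3-3},\qquad \beta=\sqrt{\alpha(\alpha^2-1)}
\]
of \eqref{system}. The number $\alpha$ is real and has a non-real conjugate, so
$\Q(\alpha)$ is not normal over $\Q$ and cannot lie in the abelian field $K_0$.
Thus $\beta^2\notin K_0$, while $\beta^4\in\Q(\sqrt3)$. Since $i\in K_0$, it
follows that $K=K_0(\beta)$ has degree $4$ over $K_0$. It contains $\alpha$,
so by Lemma \ref{flexes} it contains the coordinates of all eight complex
solutions. Hence $K$ is Galois over $\Q$.

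The automorphism $\zeta\mapsto\zeta^d$ of $K_0$ fixes $i$ and $\sqrt3$, so its
four extensions to $K$ send $\beta$ to the four numbers $i^j\beta$. Let
$\sigma$ be the one which fixes $\beta$. It also fixes $\alpha$, and so fixes
all eight solutions, by Lemma \ref{flexes} applied to its fixed field. Every
conjugate of $\sigma$ therefore fixes $\beta$ and sends $\zeta$ to $\zeta^d$.
So $\{\sigma\}$ is a conjugacy class.

Let $p\nmid N$ be unramified in $K$, and let $\phi$ be the Frobenius element at
a prime above $p$. Then $p\equiv d\bmod N$ exactly when $\phi$ is one of the
four extensions. Suppose that this is so, and reduce $(\alpha,\beta)$ to a
solution $(\bar\alpha,\bar\beta)$ of \eqref{system} over the residue field. If
$\phi=\sigma$, this solution lies in $\F_p^2$. If not, then
$\bar\beta^{\,p}=\bar\imath^{\,j}\bar\beta\neq\bar\beta$, so $V_p<8$ and hence
$V_p=0$. By Chebotarev's theorem the primes with $\phi=\sigma$ have density
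$1/[K:\Q]$, which is a quarter of the density $1/[K_0:\Q]$ of the whole class.
\end{proof}

\section{Counting the descendants of $G_p$}

From now on $p>3$ and $k=\F_p$. The Lazard correspondence \cite{Lazard} is an
equivalence between finite $p$-groups of class less than $p$ and nilpotent Lie
rings of $p$-power order and class less than $p$. It preserves order, exponent,
quotients and the lower central series, and in class $2$ it turns commutators
into brackets. So $G_p$ corresponds to the Lie algebra $L_p$ over $k$ with the
same presentation. Write $A^j$ for the $j$th term of the lower central series
of $A$. Then $D_p$ counts the Lie algebras $A$ over $k$ of dimension $10$ and
class $3$ with $A/A^3\cong L_p$. We call these simply \emph{descendants}.

Let $U=k^3$, with the usual dot product and basis $e_1,e_2,e_3$. Define
\begin{align*}
u*v&=(u_1v_2+u_2v_1+u_3v_3,\ \ u_1v_1+u_2v_2,\ \ u_1v_3+u_3v_1),\\
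T(u,v,w)&=(u*v)\cdot w.
\end{align*}
The products $u*v$ span $U$, and $T$ is the unique symmetric trilinear form
with $T(u,u,u)=F(u)$. If we put
\begin{gather*}
a(u)=u_1x_1+u_2x_2+u_3x_3,\qquad b(u)=u_1x_4+u_2x_5+u_3x_6,\\
c(u)=u_1y_1+u_2y_3+u_3y_2,
\end{gather*}
then the relations of $L_p$ say that $c(U)$ is central and that
\begin{equation}\label{Lp}
[a(u),b(v)]=c(u*v),\qquad [a(u),a(v)]=[b(u),b(v)]=0.
\end{equation}

The next lemma says that the centre of $F$, in the sense of Harrison
\cite{Harrison}, is trivial.

\begin{lemma}\label{scalar}
A linear map $s:U\to U$ with $su*v=u*sv$ for all $u,v$ is a scalar.
\end{lemma}

\begin{proof}
Write $se_j=\sum_i s_{ij}e_i$. The pairs $(e_1,e_2)$, $(e_1,e_3)$, $(e_2,e_3)$
give
\begin{align*}
(s_{11},s_{21},0)&=(s_{22},s_{12},s_{32}),\\
(s_{31},0,s_{11})&=(s_{23},s_{13},s_{33}),\\
(s_{32},0,s_{12})&=(s_{13},s_{23},0).
\end{align*}
So the diagonal entries are equal and the others vanish.
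\end{proof}

\section{The automorphism group of the cubic}

Let $S$ be the group of those $g\in\mathrm{GL}(3,p)$ for which $F\circ g$ is a
scalar multiple of $F$, and let $\Gamma=S/k^\times$. Then $\Gamma$ acts on
$\mathbb{P}^2(k)$ and permutes the rational flexes of $C$. Put
\[
m=\gcd(4,p-1),\qquad n=V_p+1,
\]
so that $n$ is the number of these flexes.

\begin{lemma}\label{Gamma}
The group $\Gamma$ has order $mn$, and its elements are as follows.
\[
\begin{array}{l|cccc}
\text{order} & 1&2&4&3\\ \hline
\text{number of elements} & 1&n&n(m-2)&n-1\\
\text{fixed points in }\mathbb{P}^2(k) & p^2+p+1&p+2&3&\gcd(3,p-1)
\end{array}
\]
\end{lemma}

\begin{proof}
An element fixing $O$ preserves the tangent $X=0$ and the conic
$T(e_3,u,u)=0$. This conic is $XZ=0$, so the line $Z=0$ is preserved too. The
element therefore has the form
$(X:Y:Z)\mapsto(X:\alpha Y+\beta X:\gamma Z)$ with $\alpha\gamma\neq0$. On
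substituting in $F$, the coefficient of $XY^2$ gives $\beta=0$, and the other
coefficients give $\alpha=\alpha^3=\gamma^2$. So the stabiliser of $O$ is
\[
\Gamma_O=\{\mathrm{diag}(1,\gamma^2,\gamma):\gamma\in k,\ \gamma^4=1\},
\]
of order $m$. Its involution fixes $O$ and the $p+1$ points of the line $Z=0$.
Its $m-2$ elements of order $4$ fix only the three coordinate points. By
Lemma \ref{flexes}, none of these elements fixes a second flex.

Let $P$ be any rational flex. Choose coordinates over $k$ in which $P=(0:0:1)$
and the tangent at $P$ is $X'=0$. Then
\[
F=\lambda X'Z'^2+X'Z'\ell(X',Y')+f(X',Y')
\]
with $\lambda\ne0$, and by completing the square in $Z'$ we may assume that
$\ell=0$. The reflection $R_P:Z'\mapsto-Z'$ now lies in $S$. It preserves each
line through $P$ and exchanges the two further points in which that line meets
$C$. With $O$ as zero, it thus acts on $C$ by $Q\mapsto-P-Q$, and so $R_OR_P$
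acts by $Q\mapsto Q+P$.

Hence $\Gamma$ is transitive on the $n$ rational flexes, and $|\Gamma|=mn$. The
$n$ stabilisers are conjugate to $\Gamma_O$ and intersect trivially in pairs.
This accounts for the first three columns and leaves $n-1$ elements. These must
be the translations $R_OR_P$ with $P\neq O$, which fix no flex.

Such a translation has order $3$ in $\Gamma$, because a projective map is
determined by its action on $C(\bar k)$. As a product of two reflections of
$k^3$, the matrix $R_OR_P$ has determinant $1$ and fixes a non-zero vector. Its
cube is a scalar, and hence is the identity. So its eigenvalues are
$1,\omega,\omega^2$, with $\omega$ a primitive cube root of unity, and
$\gcd(3,p-1)$ of them lie in $k$.
\end{proof}

\section{Descendants of $L_p$ of dimension 10}

A \emph{frame} of a Lie algebra $A$, with \emph{parameter} $q\in U$, consists
of linear maps $a,b,c:U\to A$ and an element $z$ such that the $a(e_i)$,
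$b(e_i)$, $c(e_i)$ and $z$ form a basis,
\begin{equation}\label{frame}
\begin{gathered}
{[a(u),b(v)]}=c(u*v),\qquad [a(u),c(v)]=(u\cdot v)z,\\
{[b(u),b(v)]}=\det(q,u,v)z,
\end{gathered}
\end{equation}
and all other pairs of basis elements commute.

For every $q$ these formulas define a descendant. Indeed, a triple bracket of
basis elements vanishes unless it involves two $a$'s and one $b$, and in that
case the Jacobi identity holds because
\begin{equation}\label{triple}
[a(u),[a(v),b(w)]]=T(u,v,w)z
\end{equation}
is symmetric in $u$ and $v$.

\begin{lemma}\label{exists}
Every descendant $A$ has a frame.
\end{lemma}

\begin{proof}
Let $z$ span the central ideal $A^3$, and lift the maps $a,b,c$ of Section 4 to
linear maps into $A$. Then \eqref{Lp} holds modulo $z$, and $A^2=c(U)+kz$ is
abelian since $A^4=0$. Define linear maps $s,t:U\to U$ by
\[
[a(u),c(v)]=(su\cdot v)z,\qquad [b(u),c(v)]=(tu\cdot v)z.
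\]
The Jacobi identity for $a(u),a(v),b(w)$ reads $T(su,v,w)=T(u,sv,w)$, so $s$ is
a scalar by Lemma \ref{scalar}. The identity for $b(u),b(v),a(w)$ shows in the
same way that $t$ is a scalar.

As $A^3\neq0$, these scalars are not both zero. Choose $\alpha,\beta\in k$ with
$\alpha s+\beta t=1$, and replace $(a,b)$ by $(\alpha a+\beta b,\ sb-ta)$.
Since $*$ is commutative, \eqref{Lp} still holds modulo $z$, and now $s=1$ and
$t=0$.

There are matrices $M_1,M_2$, with $M_1$ skew-symmetric, such that
\[
[a(u),a(v)]=(u\cdot M_1v)z,\qquad [a(u),b(v)]=c(u*v)+(u\cdot M_2v)z.
\]
Both multiples of $z$ disappear after the correction
\begin{equation}\label{correction}
a(v)\mapsto a(v)-\tfrac12c(M_1v),\qquad b(v)\mapsto b(v)-c(M_2v),
\end{equation}
which changes no other bracket. Finally, the coefficient of $z$ in
$[b(u),b(v)]$ is an alternating form on $k^3$, so it equals $\det(q,u,v)$ for a
unique $q$.
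\end{proof}

\begin{lemma}\label{orbit}
The parameters of the frames of a descendant $A$ form a single orbit of $S$
on $U$.
\end{lemma}

\begin{proof}
Let $(a,b,c,z)$ and $(a',b',c',z')$ be frames with parameters $q$ and $q'$. The
subspace $B=b(U)+A^2$ is the centraliser of $A^2$, so it does not depend on the
frame. Hence there are $g,h\in\mathrm{GL}(3,p)$ and $\lambda\ne0$ with
\[
a'(u)\equiv a(hu)\bmod B,\qquad b'(u)\equiv b(gu)\bmod A^2,\qquad z'=\lambda z.
\]
Evaluate \eqref{triple} and $[b'(u),b'(v)]$ for the second frame, using
$[B,B]\subseteq kz$ and $[B,A^2]=0$. We obtain
\begin{equation}\label{compare}
\lambda T(u,v,w)=T(hu,hv,gw),\qquad \lambda\det(q',u,v)=\det(q,gu,gv).
\end{equation}
By the first equation,
$T(u,v,gh^{-1}w)=\lambda T(h^{-1}u,h^{-1}v,h^{-1}w)$ is symmetric in $v$ and
$w$. So $gh^{-1}$ is a scalar by Lemma \ref{scalar}, and the same equation then
shows that $g\in S$. The second gives $q'=\lambda^{-1}\det(g)\,g^{-1}q$. This
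lies in the orbit of $q$, as $S$ contains the scalars.

Conversely, let $g\in S$, say $F\circ g=\kappa F$, and let $g^{-\top}$ be its
inverse transpose. Then $T(gu,gv,gw)=\kappa T(u,v,w)$, that is,
$gu*gv=\kappa g^{-\top}(u*v)$. With $\rho=\kappa/\det g$, it follows from
\eqref{frame} that
\[
a'(u)=a(gu),\quad b'(u)=\rho\, b(gu),\quad
c'(u)=\rho\kappa\, c(g^{-\top}u),\quad z'=\rho\kappa z
\]
is a frame with parameter $g^{-1}q$.
\end{proof}

\section{Counting the descendants of dimension 10}

Two descendants are isomorphic exactly when they have frames with the same
parameter. By Section 6, $D_p$ is therefore the number of orbits of $S$ on $U$.
One orbit is $\{0\}$, and the others correspond to the orbits of $\Gamma$ on
$\mathbb{P}^2(k)$. The number of orbits of a finite group is its average number
of fixed points, so Lemma \ref{Gamma} gives
\begin{equation}\label{formula}
D_p=1+\frac{p^2+p+1+n(p+3m-4)+(n-1)\gcd(3,p-1)}{mn}.
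\end{equation}
It remains to insert the values of $n$ from Lemma \ref{values}.
\[
\begin{array}{l|cc|l}
p\bmod 12 & m & n & D_p\\ \hline
5,\text{ or }1\text{ with }V_p=0 & 4&1&(p^2+2p+13)/4\\
7 & 2&1&(p^2+2p+5)/2\\
11 & 2&3&(p^2+4p+15)/6\\
1\text{ with }V_p>0 & 4&9&(p^2+10p+133)/36
\end{array}
\]
These are the polynomials of Theorem \ref{count}, which is now proved.

\section{Descendants of arbitrary exponent}

We finish by proving Theorem \ref{all}. By the Lazard correspondence, $D_p^*$
counts the Lie rings $A$ of order $p^{10}$ and class $3$ with $A/A^3\cong L_p$.
In such a ring $pA\subseteq A^3$, so $pA^2=[pA,A]=0$. The bracket is therefore
a $k$-bilinear map $A/A^3\times A/A^3\to A^2$, and multiplication by $p$ is a
$k$-linear map $A/A^2\to A^3$.

Define frames as before, except that $a$ and $b$ now take their values in
$A/A^3$. Lemmas \ref{exists} and \ref{orbit} hold with the same proofs, since
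those proofs use $a(u)$ and $b(u)$ only modulo $A^3$. Besides $q$, a frame now
determines vectors $r,s\in U$ by
\[
p\,a(u)=(r\cdot u)z,\qquad p\,b(u)=(s\cdot u)z.
\]
The triple $(q,r,s)$ determines $A$. All $p^9$ triples occur: take the abelian
group of order $p^{10}$ on generators $a(e_i),b(e_i),c(e_i),z$ with relations
$p\,a(e_i)=r_iz$, $p\,b(e_i)=s_iz$, $p\,c(e_i)=pz=0$, and give it the bracket
\eqref{frame}.

For a lower bound, compare two frames of $A$ as in Lemma \ref{orbit}, and write
$a'(u)\equiv a(hu)+b(jhu)\bmod A^2$ with $j$ linear. The relation
$[a'(u),a'(v)]=0$ gives $jhu*hv=hu*jhv$, so $j$ is a scalar by
Lemma \ref{scalar}. There are at most $(p-1)mn$ choices for $g$, then $p-1$ for
$h$ and $p$ for $j$. These determine $\lambda$ and $q'$ by \eqref{compare}, and
then the other two vectors of the second frame. So each ring has fewer than
$p^3mn$ triples, and $D_p^*\ge p^6/(mn)$.

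For an upper bound, Lemma \ref{orbit} lets us take $q$ from a fixed set of
$D_p$ orbit representatives. Given a frame and $\sigma\in k^\times$,
$\tau\in k$, apply the correction \eqref{correction} to
$(\sigma a+\tau b,\ \sigma^2b,\ \sigma^3c,\ \sigma^4z)$. The result is a frame
with triple
\[
(q,\ \ \sigma^{-3}r+\sigma^{-4}\tau s,\ \ \sigma^{-2}s).
\]
If $r$ and $s$ are linearly independent, we obtain $p(p-1)$ different
independent pairs in this way. If they are dependent, then either $s=0$ or we
can make $r=0$. So each $q$ contributes at most
\[
\frac{(p^3-1)(p^3-p)}{p(p-1)}+2p^3\le p^4+3p^3
\]
isomorphism classes. Altogether
\[
\frac{p^6}{mn}\le D_p^*\le(p^4+3p^3)D_p.
\]
Since $D_p\sim p^2/(mn)$ by \eqref{formula}, Theorem \ref{all} follows.

\end{document}
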